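\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\bM}{\mathbf M}
\newcommand{\C}{\mathbb C}
\newcommand{\LF}[1]{\mathcal L(\mathbb F_{#1})}
\newcommand{\csp}{\overline{\operatorname{sp}}\,}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[An estimate of 1-bounded entropy]{An estimate of 1-bounded entropy and applications to correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $1$-bounded entropy $h$ is subadditive under products of bounded length: if $\N\subset\M$ lies in the closed span of the words of bounded length in subalgebras $\cP_1,\ldots,\cP_s$ and finitely many further elements of $\M$, then $h(\N:\M)\leq\sum_ih(\cP_i:\M)$. If $\N$ is a type $\mathrm{II}_1$ subfactor of any index, $\cP,\Q\subset\N$ and $h(\N:\M)>h(\cP:\M)+h(\Q:\M)$, then ${}_\cP L^2(\N)_\Q$ contains infinitely many copies of the coarse correspondence. As a consequence, Stefan's bound $2r+2v+4$ for the modified free entropy dimension is replaced by the optimal bound $1$, under weaker hypotheses, and every weakly thin factor has $h\leq0$.
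\end{abstract}
\maketitle

\section{Introduction}

D. Voiculescu showed (\cite{V}) that the modified free entropy dimension $\delta_0$ is at most $1$ for the generators of a factor with a Cartan subalgebra, and L. Ge (\cite{Ge}) obtained the same bound for non-prime factors. K. Jung (\cite{J2}) extracted from such estimates the notion of strong $1$-boundedness. B. Hayes (\cite{H1}) made it quantitative by defining the $1$-bounded entropy $h(\N:\M)$ of an inclusion. For a $\mathrm{II}_1$-factor, finiteness of $h(\M)=h(\M:\M)$ forces $\delta_0\leq1$ for all generating tuples, and $h(\M)\leq0$ in both cases above. Unlike $h$, the dimension $\delta_0$ depends on the generators, as follows from the recently announced isomorphism of the free group factors (\cite{O}).

The known estimates for finitely generated correspondences are weaker. L. Ge and S. Popa (\cite{GP}) called a factor weakly thin if $L^2(\M)$ is generated by finitely many vectors, say $v$, over two hyperfinite subalgebras. They showed that this is impossible for $\LF{n}$ when $n>2v+2$. D. Hadwin and J. Shen (\cite{HS}) allowed subalgebras of vanishing free orbit dimension, again with a bound growing with $v$. M. Stefan (\cite[Theorem 4.1]{S1}) considered a subfactor $\N\subset\M$ whose index has integer part $r$, an abelian algebra $\A\subset\N$, and an algebra $\cP\subset\N$ generated by the relative commutants of two commuting hyperfinite subfactors. He proved that
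\begin{equation}\label{stefan}
\delta_0(x_1,\ldots,x_m)\leq 2r+2v+4
\end{equation}
for all generators of $\M$, provided ${}_\cP L^2(\N)_\A$ is $\M$-weakly contained in a correspondence with $v$ generators. In \cite{S2} he treated products of several subalgebras, with bounds growing with their number.

Such bounds suffice for $\LF{\infty}$, and so by \cite{O} for all free group factors. They do not show that a general factor with such a decomposition is strongly $1$-bounded. Compressing by a small projection $p$ helps when one of the algebras is abelian (see \cite[Theorem 4.2]{S1}). For two subfactors it does not, because the number of vectors and $\delta_0-1$ both scale like $\tau(p)^{-2}$. The bounds for two algebras with diffuse intersection and for the singular subspace (\cite{J2}, \cite{H1}) do not apply either, since here the correspondence may be coarse.

We remove the dependence on the index, on the number of vectors and on the length of the products, and we allow arbitrary subalgebras. If $h(\N:\M)>\sum_ih(\cP_i:\M)$, then on some corner a random walk on the unitary group of $\N$ becomes orthogonal to all products of bounded length in the $\cP_i$ (Theorem \ref{t1}). In particular (Corollary \ref{c1}),
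\[
\N\subset\csp\cP_1\cP_2\cdots\cP_s\quad\Longrightarrow\quad h(\N:\M)\leq\sum_{i=1}^sh(\cP_i:\M).
\]
It follows that the hypotheses of (\ref{stefan}) imply $h(\M)\leq0$ and $\delta_0\leq1$, which is optimal (Corollary \ref{c2}). For two subalgebras we prove more than the failure of finite generation. If $\N$ is a $\mathrm{II}_1$-factor containing $\cP$ and $\Q$, and $h(\N:\M)>h(\cP:\M)+h(\Q:\M)$, then
\[
{}_\cP L^2(\N)_\Q\supset\big(L^2(\cP)\otimes L^2(\Q)\big)^{\oplus\infty}
\]
(Theorem \ref{t2}). For hyperfinite subfactors of $\N=\M=\LF{t}$ this statement is in \cite[Theorem 2.9]{P2}. We obtain it for all factors of positive entropy, and for all nonamenable subfactors of $\LF{t}$ (Corollaries \ref{c3} and \ref{c4}). We do not use \cite{O}.

The proofs rest on Lemma \ref{main}. As in \cite{S2}, a decomposition of bounded length places the microstates near the range of a polynomial map of bounded degree in $O(k^2)$ variables, where $k$ is the size of the matrices. We do not estimate the volume of this range. Instead we choose in it a norming set with $\exp(\theta k^2)$ points, for arbitrarily small $\theta$, by the tensor power argument used by A. Barvinok (\cite{B}; see also \cite{AP}). This costs a large constant factor, which is harmless because a long random walk turns any fixed amount of correlation between two microstates into an intertwiner. It then remains to count reducible microstates. Related counts appear in \cite{H1}, \cite{HJK1}, and in D. Jekel's theorem (\cite{Je}) that factors of positive entropy have irreducible embeddings into matrix ultraproducts. The formulation of Theorem \ref{t1} is modelled on Popa's intertwining criterion (\cite{P1}).

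\section{Notations}

Throughout, $\M$ is a von Neumann algebra with separable predual and a faithful normal tracial state $\tau$. Subalgebras are unital von Neumann subalgebras. We also write $\tau$ for the normalized trace on the matrix algebra $M_k$ and on ultraproducts. For a tuple, $\|x\|_2^2=\sum_i\|x_i\|_2^2$. The symbol $\csp$ denotes closed linear span in $L^2(\M)$, and $E_W$ is the orthogonal projection onto the closure of a subspace $W$.

A \emph{step distribution} for a subalgebra $\N$ is a symmetric probability measure $\mu$ on a countable subgroup $G$ of the unitary group $\U(\N)$, such that $G''=\N$, the support of $\mu$ generates $G$, and $\mu(1)\geq\frac12$. Every $\N$ has one. We write $\mu_n$ for its $n$-th convolution power.

\subsection{Correspondences}\label{corr}

A $\cP$-$\Q$ correspondence is a separable Hilbert space with commuting normal actions of $\cP$ and $\Q^o$. Put $\B=\cP\overline\otimes\Q^o$, with trace $\tilde\tau=\tau\otimes\tau$. The coarse correspondence is $L^2(\B)=L^2(\cP)\otimes L^2(\Q)$. Every correspondence splits as $H=H_s\oplus H_c$, where $H_c$ is contained in a multiple of $L^2(\B)$ and $H_s$ is disjoint from $L^2(\B)$ as a representation of the algebraic tensor product $\cP\odot\Q^o$. The summand $H_c$ is a normal $\B$-module, and such modules are classified by their centre-valued dimension. Hence either $H_c\cong L^2(\B)^{\oplus\infty}$, or there is a nonzero central projection $e\in\B$ with $\dim_\B(eH_c)<\infty$.

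Let $K,H$ be subcorrespondences of ${}_\cP L^2(\M)_\Q$. In \cite{S1}, $K$ is called $\M$-weakly contained in $H$ if there are unitaries $w\in\M$ with $K=wHw^*$ such that $\xi\mapsto w\xi w^*$ is as nearly bimodular as desired on any given finite sets. We shall only use the existence of one unitary $w$ with $K=wHw^*$.

\subsection{Free entropy}

Let $\N\subset\M$. Choose distinct self-adjoint generators $(x_i)_{i\geq1}$ of $\M$, of norm less than $1$, such that $\N$ is generated by the $x_i$ it contains. Let $\Gamma(a,k)$ be the set of sequences $A=(A_i)$ of self-adjoint contractions in $M_k$ whose moments of degree at most $a$ in the first $a$ variables are within $1/a$ of those of $(x_i)$. For a finite set $F$ of indices put
\[
d_F(A,B)=\min_{U\text{ unitary}}\|(A_i-UB_iU^*)_{i\in F}\|_2 .
\]
Let $K_{F,\epsilon}(\Omega)$ be the least number of open $d_F$-balls of radius $\epsilon$ covering $\Omega$. Then
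\[
h(\N:\M)=\sup_{F,\epsilon}\ \inf_a\ \limsup_{k\to\infty}\frac1{k^2}\log K_{F,\epsilon}(\Gamma(a,k)),
\]
where $F$ runs over the finite subsets of $\{i:x_i\in\N\}$. This does not depend on the generators (\cite[Appendix A]{H1}, \cite[Appendix A]{HJK2}). The following facts are due to Jung and Hayes (\cite{J2}, \cite{H1}) and are collected in \cite[Section 2.2]{HJK2}.
\begin{enumerate}
\item[(h1)] $h(\N:\M)$ increases with $\N$ and is at most $h(\N)$. It is nonnegative if $\M$ embeds in an ultrapower of the hyperfinite $\mathrm{II}_1$-factor $\R$, and is $-\infty$ otherwise.
\item[(h2)] $h(\N:\M)\leq0$ if $\N$ is hyperfinite.
\item[(h3)] $h(\N_1\vee\N_2:\M)\leq h(\N_1:\M)+h(\N_2:\M)$ if $\N_1\cap\N_2$ is diffuse.
\item[(h4)] A diffuse subalgebra and the algebra generated by its normalizer have the same entropy in the presence of $\M$.
\item[(h5)] If $\M$ is diffuse and $h(\M)<\infty$, then $\delta_0\leq1$ for every finite self-adjoint generating tuple.
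\end{enumerate}

Fix a free ultrafilter $\omega$ on the positive integers. ``Almost all $l$'' refers to $\omega$. A \emph{system} consists of integers $k_l\to\infty$ and finite nonempty sets $X_l$ of maps $\M\to M_{k_l}$ with two properties. First, each of these maps sends contractions to contractions and sends any $x$ to a matrix of norm at most $\max(1,\|x\|)$. Second, for every $\pi=(\pi_l)$ in $X=\prod_lX_l$, the map $x\mapsto(\pi_l(x))_l$, again denoted $\pi$, is a unital trace-preserving $*$-homomorphism into the $\mathrm{II}_1$-factor $\bM=\prod_\omega M_{k_l}$. The \emph{growth} of the system is
\[
\gamma(X)=\lim_\omega k_l^{-2}\log|X_l|.
\]
The system is \emph{rigid on} $\Q$ if the restrictions to $\Q$ of any two members of $X$ are unitarily conjugate in $\bM$. It is \emph{separated on} $\N$ if there are $\epsilon>0$ and an $m$-tuple $x$ of contractions in $\N$ such that
\begin{equation}\label{sep}
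\|\pi(x)-U\sigma(x)U^*\|_2\geq\epsilon
\end{equation}
for all $l$, all distinct $\pi,\sigma\in X_l$ and all unitaries $U\in M_{k_l}$.

A tuple $f\in\M^L$ has \emph{complexity at most $d$} for $X$ if the following holds. For every $\epsilon>0$ there are polynomial maps $\Phi_l$ of degree at most $d$, from real vector spaces of dimension at most $dk_l^2$ to $M_{k_l}^L$, such that
\[
\lim_\omega\dist_{\|\cdot\|_2}\big(\pi_l(f),\operatorname{ran}\Phi_l\big)<\epsilon\qquad\text{for all }\pi\in X.
\]
No bound is imposed on the coefficients of $\Phi_l$. The complexity of a finitely supported function with values in $\M$ is that of the tuple of its nonzero values.

\section{Estimate of 1-bounded entropy}

Lemma \ref{extract} converts a strict inequality between entropies into a system of positive growth. Lemma \ref{main}, which relies on Lemmas \ref{norming} and \ref{count}, shows that the growth vanishes when the unitaries of $\N$ correlate with tuples of bounded complexity.

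\begin{lemma}\label{extract}
Let $\N,\Q_1,\Q_2,\ldots$ be subalgebras of $\M$ such that $h(\N:\M)>\sum_jh(\Q_j:\M)$. Then there is a system $X$ with $\gamma(X)>0$ which is separated on $\N$ and rigid on every $\Q_j$.
\end{lemma}

\begin{proof}
By (h1) all the entropies are nonnegative. Put $c=\sum_jh(\Q_j:\M)$. Choose the generators $(x_i)$ so that $\N$ and each $\Q_j$ are generated by the $x_i$ they contain. There are $\epsilon,\gamma>0$ and a finite set $F\subset\{i:x_i\in\N\}$ such that, for every $a$,
\[
K_{F,\epsilon}(\Gamma(a,k))>\exp((c+2\gamma)k^2)
\]
for infinitely many $k$. Put $F_{jl}=\{i\leq l:x_i\in\Q_j\}$. For each $l$ choose first $a_l\geq l$ and then $k_l\geq l$ so that this inequality holds for $(a_l,k_l)$ and
\[
K_{F_{jl},1/l}(\Gamma(a_l,k_l))\leq\exp\big((h(\Q_j:\M)+\gamma/l)k_l^2\big)\qquad(j\leq l).
\]
Take a maximal subset of $\Gamma(a_l,k_l)$ whose mutual $d_F$-distances are at least $\epsilon$. It has more than $\exp((c+2\gamma)k_l^2)$ elements. By the pigeonhole principle it has a subset $X_l$, with at least $\exp(\gamma k_l^2)$ elements, whose $d_{F_{jl}}$-diameter is at most $2/l$ for all $j\leq l$.

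For every choice of $A^{(l)}\in X_l$, the assignment $x_i\mapsto(A^{(l)}_i)_l$ preserves moments, so it extends to a trace-preserving embedding $\pi:\M\to\bM$. Any two of these embeddings are conjugate on each $\Q_j$.

It remains to regard each $A\in X_l$ as a map on $\M$. Put $A(x_i)=A_i$. For any other $x$, choose polynomials $p_j$ with $\|p_j((x_i))-x\|_2\leq2^{-j}$. The moments converge uniformly on $X_l$, so there are $j(l)\to\infty$ with $\|p_j(A)-p_{j(l)}(A)\|_2\leq2^{2-j}$ for all $A\in X_l$ and $j\leq j(l)$. Let $A(x)$ be the matrix of norm at most $\|x\|$ nearest to $p_{j(l)}(A)$ in $\|\cdot\|_2$. If $(B_l)$ represents $\pi(x)$ and $\|B_l\|\leq\|x\|$, then $\lim_\omega\|B_l-p_{j(l)}(A^{(l)})\|_2=0$. Hence $(A^{(l)}(x))_l$ also represents $\pi(x)$.
\end{proof}

The next lemma is a form of the classical construction of norming sets (compare \cite{B} and \cite[Section 4.1]{AP}).

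\begin{lemma}\label{norming}
For every integer $d\geq1$ and every $\theta>0$ there are $\lambda,k_0\geq1$ with the following property. Let $k\geq k_0$. Let $\Phi$ be a polynomial map of degree at most $d$ from a real vector space of dimension at most $dk^2$ to a Hilbert space $H$, and let $Y$ be a nonempty bounded subset of its range. Then there is $\Lambda\subset Y$ with $|\Lambda|\leq\exp(\theta k^2)$ such that
\[
\sup_{y\in Y}|\langle y,\psi\rangle|\leq\lambda\max_{y\in\Lambda}|\langle y,\psi\rangle|\qquad\text{for all }\psi\in H.
\]
\end{lemma}

\begin{proof}
We may assume $Y\neq\{0\}$. Let $\alpha>0$ and $t=\lceil\alpha k^2\rceil$. The map $\Phi^{\otimes t}$ is a polynomial of degree at most $dt$. Hence the vectors $y^{\otimes t}$, $y\in Y$, span a space of dimension
\[
R\leq\binom{dk^2+dt}{dt}\leq(3+3/\alpha)^{dt}.
\]
Choose $\Lambda=\{y_1,\ldots,y_R\}\subset Y$ so that $|\det(y_1^{\otimes t},\ldots,y_R^{\otimes t})|$, computed in this space, is at least half of its supremum. By Cramer's rule, each $y\in Y$ satisfies $y^{\otimes t}=\sum_ic_iy_i^{\otimes t}$ with $|c_i|\leq2$. Pairing with $\psi^{\otimes t}$ gives
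\[
|\langle y,\psi\rangle|^t\leq2R\max_i|\langle y_i,\psi\rangle|^t .
\]
So $\lambda=2(3+3/\alpha)^d$ works. Choose $\alpha$ with $d\alpha\log(3+3/\alpha)<\theta$. Then $R\leq\exp(\theta k^2)$ for large $k$.
\end{proof}

Given $\pi,\sigma\in X$, an \emph{intertwiner} from $\sigma$ to $\pi$ will mean an element $w\in\bM$ with $\pi(y)w=w\sigma(y)$ for all $y\in\N$.

\begin{lemma}\label{count}
Let $X$ be a system satisfying (\ref{sep}), let $0<\delta<1$, and let $S_l\subset X_l$ be nonempty, with $S=\prod_lS_l$. Assume that for every $\pi\in X$ and every minimal projection $e$ of $\pi(\N)'\cap\bM$ with $\tau(e)>\delta$, there is a nonzero intertwiner $w=ew$ from some $\sigma\in S$ to $\pi$. Then
\[
\gamma(X)\leq\delta^{-1}\gamma(S)+8m\delta\log(1+4\sqrt m/\epsilon).
\]
\end{lemma}

\begin{proof}
Call a minimal projection of $\pi(\N)'\cap\bM$ of trace greater than $\delta$ a \emph{large atom} of $\pi$. If $e$ is a large atom and $w=ew$ is a nonzero intertwiner from $\sigma$, then $ww^*\in\C e$. After rescaling, $w$ is therefore a partial isometry with $ww^*=e$, and $w^*w$ is a large atom of $\sigma$. In this situation we call $(\pi,e)$ and $(\sigma,w^*w)$ equivalent. This is an equivalence relation.

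Put $r=\lfloor1/\delta\rfloor$ and $J=\lfloor2/\delta\rfloor+1$. For each $\pi\in X$ choose a maximal orthogonal family of large atoms. It has at most $r$ members; let $e^\pi$ be their sum. A maximal abelian subalgebra of the corner of $\pi(\N)'\cap\bM$ under $1-e^\pi$ has no atom of trace greater than $\delta$. Thus $1-e^\pi$ is a finite sum of projections of trace at most $\delta$ that commute with $\pi(\N)$. Merging pairs of trace at most $\delta/2$, we may assume there are at most $J$ of them.

By the hypothesis, there are therefore $\sigma^1,\ldots,\sigma^r\in S$ and contractions $w_1,\ldots,w_r,f_1,\ldots,f_J\in\bM$, some possibly zero, such that
\begin{equation}\label{sub}
\begin{gathered}
\textstyle\sum_iw_iw_i^*+\sum_jf_j=1,\qquad f_j=f_j^*f_j,\qquad\tau(f_j^*f_j)\leq\delta,\\
\pi(y)w_i=w_i\sigma^i(y),\qquad\pi(y)f_j=f_j\pi(y)\qquad(y\in\N).
\end{gathered}
\end{equation}

We first make the $\sigma^i$ independent of $\pi$. Fix a $\|\cdot\|_2$-dense sequence $(y_n)$ in the unit ball of $\N$. For $\pi\in X_l$ and $\vec\sigma\in S_l^r$, let $D_l(\pi,\vec\sigma)$ be the minimum, over contractions $w_i,f_j\in M_{k_l}$, of the sum of the errors in (\ref{sub}). Here equations are measured in $\|\cdot\|_2$, and those in the second line are taken for $y=y_n$ with weight $2^{-n}$. Then (\ref{sub}) is solvable for $\pi\in X$ and $\vec\sigma\in S^r$ exactly when $\lim_\omega D_l(\pi_l,\vec\sigma_l)=0$. Assign to each $\pi\in X_l$ a tuple minimizing $D_l(\pi,\cdot)$. Let $\vec\sigma_l$ be a tuple assigned most often, and let $X'_l$ be the set of those $\pi$ to which it is assigned. Then
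\begin{equation}\label{loss}
\gamma(X)\leq\gamma(X')+r\gamma(S),
\end{equation}
and (\ref{sub}) is solvable for every $\pi\in X'$ with the same $\vec\sigma=(\sigma^1,\ldots,\sigma^r)$.

Let $e$ be a large atom of some $\pi\in X'$. If $ef_j\neq0$, minimality makes $e$ equivalent to a subprojection of $f_j$, which the traces forbid. Hence $ew_i\neq0$ for some $i$, and $(\pi,e)$ is equivalent to a large atom of $\sigma^i$. Inequivalent large atoms of $\sigma^i$ are orthogonal, so at most $r^2$ equivalence classes occur. The \emph{type} of $\pi\in X'$ is the list, with multiplicities, of the classes of the large atoms chosen for $\pi$. There are finitely many types.

Fix one representative $\rho\in X'$ of each type. Choose a continuous increasing chain of projections from $0$ to $1-e^\rho$, parametrized by the trace. Cut it into consecutive increments $q_1,q_2,\ldots$ of trace $\delta$, the last possibly smaller. Suppose $\pi\in X'$ has the type of $\rho$. There is a partial isometry $w$ intertwining $\pi$ with $\rho$ such that $w^*w=e^\pi$ and $ww^*=e^\rho$. Since $\bM$ is a factor, $w$ extends to a unitary $V$ which carries the small projections making up $1-e^\pi$ onto consecutive increments of the chain. Each of these increments lies under some $q_i+q_{i+1}$. Thus, for the $m$-tuple $x$ in (\ref{sep}),
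\begin{equation}\label{band}
V\pi(x)V^*\in e^\rho\rho(x)+\Big(\sum_{|i-j|\leq1}q_i\bM q_j\Big)^m .
\end{equation}
We have $\sum_{|i-j|\leq1}\tau(q_i)\tau(q_j)\leq3\delta$. Lifting the $q_i$ and $e^\rho\rho(x)$, we get affine subspaces $Z^\rho_l\subset M_{k_l}^m$ of real dimension at most $8m\delta k_l^2$, for almost all $l$, which represent the right side of (\ref{band}).

For almost all $l$, every $\pi\in X'_l$ has a unitary conjugate of $\pi(x)$ within $\epsilon/4$ of one of the $Z^\rho_l$. Otherwise a sequence of exceptions would contradict (\ref{band}). Project these conjugates orthogonally onto the corresponding $Z^\rho_l$. By (\ref{sep}), the points obtained in a given $Z_l^\rho$ are $\epsilon/2$-separated, and they lie in a ball of radius $\sqrt m$. Comparing volumes, there are at most $(1+4\sqrt m/\epsilon)^{8m\delta k_l^2}$ of them. The number of types does not depend on $l$, so $\gamma(X')\leq8m\delta\log(1+4\sqrt m/\epsilon)$. Now use (\ref{loss}).
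\end{proof}

For $0<\delta<1$ put
\[
K_\delta=\{a\in\N'\cap\M:0\leq a\leq1,\ \tau(a)\geq\delta\}.
\]

\begin{lemma}\label{main}
Let $X$ be a system separated on $\N$, and let $\mu$ be a step distribution for $\N$. Assume that for every $\delta\in(0,1)$ there are $d\geq1$ and $\eta\in(0,1]$ with the following property. For every $n\geq1$ there is a finite set $\mathcal F_n$ of finitely supported functions $f:G\to\M$, each of complexity at most $d$ and with $\sum_g\mu_n(g)\|f(g)\|_2^2\leq1$, such that
\begin{equation}\label{cor}
\max_{f\in\mathcal F_n}\Big|\sum_g\mu_n(g)\,\tau(f(g)^*ag)\Big|\geq\eta\qquad\text{for all }a\in K_\delta .
\end{equation}
Then $\gamma(X)=0$.
\end{lemma}

\begin{proof}
Fix $\delta$, the corresponding $d$ and $\eta$, and $\theta>0$. Take $\lambda$ and $k_0$ from Lemma \ref{norming}. We may assume $k_l\geq k_0$ for all $l$. Put $\beta=\eta/(2\lambda)$ and $\kappa=\beta^2/8$. These constants do not depend on $n$. We shall construct sets $S_l$ as in Lemma \ref{count} with $\gamma(S)\leq\theta$.

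Fix $n$ for the moment, and let $H_l=L^2(G,\mu_n;M_{k_l})$, where $M_{k_l}$ carries the norm $\|\cdot\|_2$. For $\sigma\in X_l$ and a contraction $b\in M_{k_l}$, write $b\sigma$ for the vector $g\mapsto b\sigma(g)$ of $H_l$. Its norm is at most $1$.

For each $f\in\mathcal F_n$ choose polynomial maps $\Phi_{f,l}$ as in the definition of complexity, with error $\eta/4$. Regard them as maps into $H_l$ by extending their values by zero off the support of $f$. Apply Lemma \ref{norming} to the part of $\operatorname{ran}\Phi_{f,l}$ in the ball of radius $2$, if it is nonempty. Let $\Lambda_l$ be the union over $f$ of the resulting sets.

For each $y\in\Lambda_l$, choose a maximal family of vectors $b\sigma$ which satisfy $|\langle y,b\sigma\rangle|\geq\beta$ and whose mutual inner products have modulus at most $\kappa$. Given $R$ such vectors, multiply them by suitable scalars of modulus one and add. This gives $R\beta\leq2(R+R^2\kappa)^{1/2}$, so $R\leq1/\kappa$. Let $S_l^{(n)}$ consist of the maps $\sigma$ used in these families. Then
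\begin{equation}\label{size}
|S^{(n)}_l|\leq\kappa^{-1}|\mathcal F_n|\exp(\theta k_l^2).
\end{equation}

Now let $\pi\in X$, and let $e\in\pi(\N)'\cap\bM$ be a projection with $\tau(e)>\delta$, represented by projections $e_l$. The element $a=\pi^{-1}(E_{\pi(\M)}(e))$ belongs to $K_\delta$, and
\[
\tau(\pi(f(g))^*e\pi(g))=\tau(f(g)^*ag).
\]
By (\ref{cor}), there is $f\in\mathcal F_n$ such that, for almost all $l$, some $y'\in\operatorname{ran}\Phi_{f,l}$ satisfies $\|y'\|\leq2$ and $|\langle y',e_l\pi_l\rangle|\geq\eta/2$. Hence $|\langle y,e_l\pi_l\rangle|\geq\beta$ for some $y\in\Lambda_l$. In particular $\|e_l\pi_l\|^2\geq\beta^2/4>\kappa$. By maximality, whether or not $e_l\pi_l$ belongs to the family chosen for $y$, some member $b\sigma$ of that family satisfies
\[
\kappa<|\langle e_l\pi_l,b\sigma\rangle|=\Big|\tau\Big(\sum_g\mu_n(g)\,e_l\pi_l(g)\sigma(g)^*\,b^*\Big)\Big| .
\]
Put $\phi_{n,l}(\sigma)=\|\sum_g\mu_n(g)e_l\pi_l(g)\sigma(g)^*\|_2$. We have shown that
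\begin{equation}\label{hit}
\max_{\sigma\in S^{(n)}_l}\phi_{n,l}(\sigma)>\kappa\qquad\text{for almost all }l.
\end{equation}

We now let $n$ vary. Let $S_l$ be the union of the $S^{(n)}_l$ for $n\leq n(l)$, together with one arbitrary point of $X_l$. By (\ref{size}) we can let $n(l)\to\infty$ so slowly that $\gamma(S)\leq\theta$. This choice does not involve $\pi$ or $e$.

For $\sigma\in X$ define an operator on $L^2(\bM)$ by
\[
T_\sigma\xi=\sum_g\mu(g)\pi(g)\xi\sigma(g)^* .
\]
It is a positive contraction, because $\mu$ is symmetric and $\mu(1)\geq\frac12$. Since $e$ commutes with $\pi(G)$, we have $\lim_\omega\phi_{n,l}(\sigma_l)=\|T_\sigma^ne\|_2$, and this decreases with $n$. By (\ref{hit}), for each $n$ there is thus a $\sigma\in S$ with $\|T^j_\sigma e\|_2\geq\kappa$ for all $j\leq n$. Choose $\sigma_l\in S_l$ maximizing $\sum_{j\geq1}2^{-j}\min(\phi_{j,l}(\sigma_l),\kappa)$. The maxima tend to $\kappa$ along $\omega$. So this $\sigma\in S$ satisfies $\|T^j_\sigma e\|_2\geq\kappa$ for all $j$.

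The contractions $T^j_\sigma e$ converge in $\|\cdot\|_2$ to an element $w\in\bM$ with $w=ew$, $\|w\|_2\geq\kappa$ and $T_\sigma w=w$. By strict convexity, $\pi(g)w=w\sigma(g)$ on the support of $\mu$. Hence $w$ is an intertwiner. Lemma \ref{count} now gives
\[
\gamma(X)\leq\theta/\delta+8m\delta\log(1+4\sqrt m/\epsilon).
\]
Let $\theta\to0$ and then $\delta\to0$.
\end{proof}

\section{Applications}

We apply Lemma \ref{main} twice: to products of subalgebras in Theorem \ref{t1}, and to correspondences in Theorem \ref{t2}. The required bounds on complexity are Lemmas \ref{prod} and \ref{bim}, respectively. The products in question are the linear spaces
\begin{equation}\label{W}
W=\sum_{i=1}^d\operatorname{sp}\,y_{i0}\Q_{i1}y_{i1}\Q_{i2}\cdots\Q_{id}y_{id},
\end{equation}
where the $y_{ij}$ are elements and the $\Q_{ij}$ are subalgebras of $\M$.

\begin{lemma}\label{prod}
If a system $X$ is rigid on all the $\Q_{ij}$, then every finite tuple in the space (\ref{W}) has complexity at most $2d(d+1)$.
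\end{lemma}

\begin{proof}
Each entry of the tuple $f$ is a finite sum of words $y_{i0}b_1y_{i1}\cdots b_dy_{id}$ with $b_j\in\Q_{ij}$. Fix $\sigma\in X$. Define $\Phi_l$ by replacing each such word with $Y_{i0}\sigma_l(b_1)Y_{i1}\cdots\sigma_l(b_d)Y_{id}$, where the $Y_{ij}\in M_{k_l}$ are variables. This map has degree at most $d+1$, and its domain has real dimension $2d(d+1)k_l^2$.

Given $\pi\in X$, choose unitaries $U_{ij}\in\bM$ with $\pi=U_{ij}\sigma(\cdot)U_{ij}^*$ on $\Q_{ij}$, and put $U_{i0}=U_{i,d+1}=1$. Evaluating $\Phi_l$ at lifts of the elements $U_{ij}^*\pi(y_{ij})U_{i,j+1}$ gives a lift of $\pi(f)$.
\end{proof}

The treatment of the summand $H_s$ in the next proof follows the idea behind \cite[Theorem 3.8]{H1}.

\begin{lemma}\label{bim}
Let $\N\subset\M$ be a $\mathrm{II}_1$-factor and let $\cP,\Q\subset\N$. Assume that ${}_\cP L^2(\N)_\Q$ does not contain $(L^2(\cP)\otimes L^2(\Q))^{\oplus\infty}$. Then there is $d$ such that every finite tuple in $\N$ has complexity at most $d$, for every system rigid on $\cP$ and $\Q$.
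\end{lemma}

\begin{proof}
Write $L^2(\N)=H_s\oplus H_c$ as in Section \ref{corr}. Choose a nonzero central projection $e\in\B$ with $D=\dim_\B(eH_c)<\infty$. We show that $d=\lceil8D\rceil+24$ works.

Let $x=(x_1,\ldots,x_m)\in\N^m$. The centre of $\B$ is the tensor product of the centres of $\cP$ and $\Q$. So $e$ can be approximated in $L^1$ by finite orthogonal sums of projections $p\otimes q$, with $p$ central in $\cP$ and $q$ central in $\Q$. Hence there are nonzero $p,q$ of this kind with
\begin{equation}\label{dens}
\tilde\tau\big((1-e)(p\otimes q)\big)\leq\frac{\tau(p)\tau(q)}{4m}.
\end{equation}
Since $\N$ is a factor, there are partial isometries $a_1,\ldots,a_I\in\N p$ and $b_1,\ldots,b_J\in\N q$ with $\sum a_ia_i^*=\sum b_jb_j^*=1$, $I\leq2/\tau(p)$ and $J\leq2/\tau(q)$. Put $\xi_{nij}=a_i^*x_nb_j$ and $L=mIJ$. Then $\xi\in(p\N q)^L$ and
\[
x_n=\sum_{i,j}a_i\xi_{nij}b_j^* .
\]

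Let $\xi_c$ be the component of $\xi$ in $H_c^L$, and let $\Tr$ be the trace on $M_L(\B)$ with $\Tr(1)=L$ induced by $\tilde\tau$. Let $s_0\in M_L(\B)$ be the least projection fixing $e\xi_c$. The $M_L(\B)$-module generated by $e\xi_c$ is isomorphic to $L^2(M_L(\B))s_0$ and is contained in $(eH_c)^L$. Comparing dimensions over $\B$ gives $\Tr(s_0)\leq D$. The projection $s_1=s_0+(1-e)(p\otimes q)1_L$ fixes $\xi_c$, and $\Tr(s_1)\leq D+1$ by (\ref{dens}).

Let $M_L(\cP\odot\Q^o)$ act on $(H_s\oplus H_c\oplus L^2(\B))^L$. By disjointness, its strong closure contains the operator which is the identity on $H_s^L$ and is $s_1$ on the other two summands. Therefore, given $\epsilon>0$, there is $T\in M_L(\cP\odot\Q^o)$ with
\[
\|T\xi-\xi\|_2<\epsilon,\qquad\Tr(T^*T)<D+2 .
\]

Let $X$ be rigid on $\cP$ and $\Q$, and fix $\sigma\in X$. Write the entries of $T$ as finite sums of elementary tensors $u\otimes u'$, and replace each tensor by the map $Y\mapsto\sigma_l(u)Y\sigma_l(u')$. This gives an operator $T_l$ on $M_{k_l}^L$. Its Hilbert--Schmidt norm satisfies $\lim_\omega k_l^{-2}\|T_l\|_{HS}^2=\Tr(T^*T)$. So for almost all $l$ the spectral projection $E_l$ of $|T_l|$ for $(\frac12,\infty)$ has rank at most $4(D+2)k_l^2$. The operator $C_l=(1-T_l(1-E_l))^{-1}$ has norm at most $2$, and
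\[
Y-C_lT_lE_lY=C_l(Y-T_lY).
\]
Thus $Z_l=\operatorname{ran}(C_lT_lE_l)$ has complex dimension at most $4(D+2)k_l^2$, and
\begin{equation}\label{near}
\dist(Y,Z_l)\leq2\|Y-T_lY\|_2\qquad(Y\in M_{k_l}^L).
\end{equation}
For the remaining $l$ put $Z_l=0$.

Represent $\sigma(p)$ and $\sigma(q)$ by projections $p_l$ and $q_l$ of traces at most $\tau(p)$ and $\tau(q)$. Define
\[
\Phi_l(A,Y,B)=\Big(\sum_{i,j}A_iY_{nij}B_j^*\Big)_{n\leq m}
\]
on $(M_{k_l}p_l)^I\times Z_l\times(M_{k_l}q_l)^J$. This map has degree at most $3$, and its domain has real dimension at most $(8D+24)k_l^2$.

Given $\pi\in X$, choose unitaries $U,V\in\bM$ with $\pi=U\sigma(\cdot)U^*$ on $\cP$ and $\pi=V\sigma(\cdot)V^*$ on $\Q$. Put
\[
A_i=\pi(a_i)U\in\bM\sigma(p),\quad B_j=\pi(b_j)V\in\bM\sigma(q),\quad Y=U^*\pi(\xi)V .
\]
Then $\pi(x_n)=\sum_{i,j}A_iY_{nij}B_j^*$. If $(Y_l)$ is a lift of $Y$, then $(T_lY_l)$ is a lift of $U^*\pi(T\xi)V$. By (\ref{near}), $\lim_\omega\dist(Y_l,Z_l)\leq2\epsilon$. Lift $A_i$ and $B_j$ to contractions in $M_{k_l}p_l$ and $M_{k_l}q_l$. This gives
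\[
\lim_\omega\dist(\pi_l(x),\operatorname{ran}\Phi_l)\leq2\epsilon\sqrt{IJ}.
\]
Since $\epsilon$ was chosen after $I$ and $J$, the proof is complete.
\end{proof}

Fix subalgebras $\cP_1,\ldots,\cP_s$ of $\M$, where $s=0$ is allowed. Let $\W_d$ be the family of all spaces (\ref{W}) in which each $\Q_{ij}$ either is one of $\cP_1,\ldots,\cP_s$ or satisfies $h(\Q_{ij}:\M)\leq0$. Repetitions are allowed, and so is $\Q_{ij}=\C$. The families $\W_d$ increase with $d$, and each is stable under left and right multiplication by elements of $\M$.

\begin{theorem}\label{t1}
Let $\N\subset\M$ satisfy $h(\N:\M)>\sum_{i=1}^sh(\cP_i:\M)$, and let $\mu$ be a step distribution for $\N$. Then there is a nonzero projection $z\in\N'\cap\M$ such that, for every $d$,
\[
\lim_{n\to\infty}\ \sup_{W\in\W_d}\ \sum_g\mu_n(g)\,\|E_W(zg)\|_2^2=0 .
\]
\end{theorem}

\begin{proof}
For $a\in L^2(\M)$ put
\[
q_{d,n}(a)=\sup_{W\in\W_d}\Big(\sum_g\mu_n(g)\|E_W(ag)\|_2^2\Big)^{1/2}.
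\]
This is a seminorm dominated by $\|\cdot\|_2$, and it increases with $d$. It decreases with $n$, because $\|E_W(agu)\|_2=\|E_{Wu^*}(ag)\|_2$ for every unitary $u$. The limit $q_d=\lim_nq_{d,n}$ is therefore a continuous seminorm, and so is weakly lower semicontinuous. It is invariant under left multiplication by unitaries of $\M$. Hence $\{a\in\M:q_d(a)=0\text{ for all }d\}$ is a left ideal. If this ideal contains a nonzero positive element of $\N'\cap\M$, it contains a nonzero spectral projection $z$ of that element, and we are done.

Suppose that it does not, and let $0<\delta<1$. The set $K_\delta$ is weakly compact in $L^2(\M)$ and is covered by the increasing weakly open sets $\{q_d>1/d\}$. So there is $d=d(\delta)$ such that $q_{d,n}(a)>1/d$ for all $a\in K_\delta$ and all $n$. By duality and density, for each such $a$ and $n$ there are $W\in\W_d$ and a finitely supported $f:G\to W$ with
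\[
\sum_g\mu_n(g)\|f(g)\|_2^2\leq1,\qquad\Big|\sum_g\mu_n(g)\tau(f(g)^*ag)\Big|>\frac1d .
\]
The last condition is weakly open in $a$. By compactness, finitely many functions $f$ serve for all $a\in K_\delta$ and a given $n$.

Make these choices for $\delta=\frac12,\frac13,\ldots$ and for all $n$. They involve countably many subalgebras. Counted without repetition, their entropies add up to at most $\sum_ih(\cP_i:\M)$. Lemma \ref{extract} gives a system of positive growth which is separated on $\N$ and rigid on all of them. By Lemma \ref{prod}, the functions chosen for $\delta$ have complexity at most $2d(\delta)(d(\delta)+1)$. Since $K_\delta$ decreases with $\delta$, the hypothesis of Lemma \ref{main} holds for every $\delta$. So the growth is zero, a contradiction.
\end{proof}

\begin{corollary}\label{c1}
Let $\N\subset\M$. Assume that for every $\epsilon>0$ there is $d$ such that each finite subset of $\U(\N)$ lies within $\|\cdot\|_2$-distance $\epsilon$ of some member of $\W_d$. Then
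\[
h(\N:\M)\leq\sum_{i=1}^sh(\cP_i:\M).
\]
In particular, this holds if $\N$ lies in the closed span of the words of bounded length in $\cP_1,\ldots,\cP_s$ and finitely many further elements of $\M$.
\end{corollary}

\begin{proof}
Otherwise take $\mu$ and $z$ as in Theorem \ref{t1}, and let $d$ correspond to $\epsilon=\|z\|_2/2$. For each $n$ choose a finite set $F\subset G$ with $\mu_n(F)\geq\frac12$, and then $W\in\W_d$ within $\epsilon$ of each element of $F$. We have $zW\in\W_d$ and $\|E_{zW}(zg)\|_2\geq\|z\|_2/2$ for $g\in F$. So the supremum in Theorem \ref{t1} is at least $\|z\|_2^2/8$ for all $n$, a contradiction.
\end{proof}

For example, $h(\mathcal L(\Gamma))\leq0$ whenever a countable group $\Gamma$ is a product $\Gamma_1\Gamma_2\cdots\Gamma_s$ of amenable subgroups. We now return to (\ref{stefan}).

\begin{corollary}\label{c2}
Let $\M$ be a $\mathrm{II}_1$-factor and $\N\subset\M$ a subfactor of finite index. Let $\cP,\Q\subset\M$ satisfy $h(\cP:\M)\leq0$ and $h(\Q:\M)\leq0$. Assume that
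\[
L^2(\N)\subset\csp(\cP\xi_1\Q+\cdots+\cP\xi_v\Q)
\]
for some $\xi_1,\ldots,\xi_v\in L^2(\M)$. Then $h(\M)\leq0$, and
\[
\delta_0(x_1,\ldots,x_m)\leq1
\]
for all self-adjoint generators $x_1,\ldots,x_m$ of $\M$. These conclusions hold for every weakly thin factor, and under the hypotheses of \cite[Theorem 4.1]{S1}.
\end{corollary}

\begin{proof}
By \cite{PP}, $\M=\sum_{j=1}^{r+1}m_j\N$ for some $m_j\in\M$, where $r$ is the integer part of the index. Approximate the $\xi_i$ by elements $\xi_i'\in\M$. Each finite subset of $\M$ is then arbitrarily close to a space $\sum_{i,j}\operatorname{sp}\,m_j\cP\xi'_i\Q$. These spaces belong to $\W_d$ with $s=0$ and $d=(r+1)v$. Corollary \ref{c1} gives $h(\M)\leq0$, and (h5) gives the bound on $\delta_0$. Weakly thin factors are covered by (h2), with $\N=\M$.

In \cite[Theorem 4.1]{S1}, $\Q=\A$ is abelian and $\cP=\cP_1\vee\cP_2$, where $\cP_i=\R_i'\cap\cP$ and $\R_1,\R_2\subset\cP$ are commuting hyperfinite $\mathrm{II}_1$-factors. By (h1), (h2) and (h4), $h(\R_i\vee\cP_i:\M)\leq0$. Both algebras $\R_i\vee\cP_i$ contain $\R_1$, so $h(\cP:\M)\leq0$ by (h3). Finally, $\M$-weak containment gives $L^2(\N)=wHw^*$, where $H$ is generated by $v$ vectors over $\cP$ and $\A$. The first part applies to $w\cP w^*$ and $w\A w^*$.
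\end{proof}

The bound is optimal. If the factor $\M$ embeds in an ultrapower of $\R$, then $h(\M)\geq0$ by (h1), and $\delta_0\geq1$ for all generating tuples by \cite{J1}. In that case Corollary \ref{c2} gives $h(\M)=0$ and $\delta_0=1$.

\begin{theorem}\label{t2}
Let $\N\subset\M$ be a $\mathrm{II}_1$-factor, and let $\cP,\Q\subset\N$ be subalgebras such that
\[
h(\N:\M)>h(\cP:\M)+h(\Q:\M).
\]
Then ${}_\cP L^2(\N)_\Q$ contains $(L^2(\cP)\otimes L^2(\Q))^{\oplus\infty}$.
\end{theorem}

\begin{proof}
By Lemma \ref{extract} there is a system $X$ of positive growth, separated on $\N$ and rigid on $\cP$ and $\Q$. If the conclusion fails, Lemma \ref{bim} gives $d$ such that all finite tuples in $\N$ have complexity at most $d$. Let $\mu$ be a step distribution for $\N$. For each $n$ choose a finite set $F\subset G$ with $\mu_n(F)\geq\frac12$, and put $f(g)=g$ on $F$ and $f(g)=0$ elsewhere. Then
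\[
\sum_g\mu_n(g)\tau(f(g)^*ag)=\mu_n(F)\tau(a)\geq\delta/2\qquad(a\in K_\delta).
\]
Lemma \ref{main} gives $\gamma(X)=0$, a contradiction.
\end{proof}

The conclusion of Theorem \ref{t2} cannot be enlarged. If $\N=\M=\R*\A$ with $\A$ diffuse abelian, then $h(\M)=\infty$ and ${}_\R L^2(\M)_\A$ is exactly an infinite multiple of the coarse correspondence. The same example shows that $\M$-weak containment cannot be replaced by ordinary weak containment in Corollary \ref{c2}, since $\csp\R\A$ is a cyclic coarse subcorrespondence.

\begin{corollary}\label{c3}
Let $\M$ be a $\mathrm{II}_1$-factor with $h(\M)>0$, and let $\cP,\Q\subset\M$ be amenable. Then ${}_\cP L^2(\M)_\Q$ contains infinitely many orthogonal copies of the coarse correspondence. In particular, the Puk\'anszky invariant of every maximal abelian subalgebra of $\M$ contains $\infty$.
\end{corollary}

\begin{proof}
Apply (h2) and Theorem \ref{t2} with $\N=\M$. A maximal abelian subalgebra $\A$ is diffuse, so the coarse part of ${}_\A L^2(\M)_\A$ is orthogonal to $L^2(\A)$. We have just shown that it has infinite multiplicity.
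\end{proof}

The last corollary extends the results of \cite{S1} and \cite{S2} on correspondences and products to subalgebras of arbitrary index. It uses the solution of the Peterson--Thom conjecture (\cite{H2}, \cite{BC}, \cite{BoC}) in the following form (\cite[Sections 2.3 and 3]{HJK2}): for $1<t\leq\infty$, a subalgebra $\N\subset\LF{t}$ satisfies $h(\N:\LF{t})>0$ if and only if it is nonamenable.

\begin{corollary}\label{c4}
Let $1<t\leq\infty$, and let $\N\subset\LF{t}$ be a nonamenable subalgebra.

i) $\N$ is not contained in $\csp\cP_1\cdots\cP_s$ for any amenable subalgebras $\cP_1,\ldots,\cP_s$ of $\LF{t}$.

ii) If $\N$ is a factor and $\cP,\Q\subset\N$ are amenable, then ${}_\cP L^2(\N)_\Q$ contains infinitely many orthogonal copies of the coarse correspondence.
\end{corollary}

\begin{proof}
We have $h(\N:\LF{t})>0$, while amenable subalgebras have entropy zero. Use Corollary \ref{c1} for i) and Theorem \ref{t2} for ii).
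\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J. M. Altschuler and P. A. Parrilo, \emph{Kernel approximation on algebraic varieties}, arXiv:2106.02755.

\bibitem{B} A. Barvinok, \emph{Thrifty approximations of convex bodies by polytopes}, arXiv:1206.3993.

\bibitem{BC} S. Belinschi and M. Capitaine, \emph{Strong convergence of tensor products of independent G.U.E. matrices}, arXiv:2205.07695.

\bibitem{BoC} C. Bordenave and B. Collins, \emph{Norm of matrix-valued polynomials in random unitaries and permutations}, arXiv:2304.05714.

\bibitem{Ge} L. Ge, \emph{Applications of free entropy to finite von Neumann algebras, II}, Ann. of Math. 147 (1998), 143--157.

\bibitem{GP} L. Ge and S. Popa, \emph{On some decomposition properties for factors of type $\mathrm{II}_1$}, Duke Math. J. 94 (1998), 79--101.

\bibitem{HS} D. Hadwin and J. Shen, \emph{Free orbit dimension of finite von Neumann algebras}, J. Funct. Anal. 249 (2007), 75--91.

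\bibitem{H1} B. Hayes, \emph{1-bounded entropy and regularity problems in von Neumann algebras}, Int. Math. Res. Not. (2018), 57--137.

\bibitem{H2} B. Hayes, \emph{A random matrix approach to the Peterson--Thom conjecture}, Indiana Univ. Math. J. 71 (2022), 1243--1297.

\bibitem{HJK1} B. Hayes, D. Jekel and S. Kunnawalkam Elayavalli, \emph{Property (T) and strong 1-boundedness for von Neumann algebras}, arXiv:2107.03278.

\bibitem{HJK2} B. Hayes, D. Jekel and S. Kunnawalkam Elayavalli, \emph{Consequences of the random matrix solution to the Peterson--Thom conjecture}, Anal. PDE 18 (2025); arXiv:2308.14109.

\bibitem{Je} D. Jekel, \emph{Covering entropy for types in tracial $W^*$-algebras}, J. Log. Anal. 15 (2023), and corrigendum.

\bibitem{J1} K. Jung, \emph{The free entropy dimension of hyperfinite von Neumann algebras}, Trans. Amer. Math. Soc. 355 (2003), 5053--5089.

\bibitem{J2} K. Jung, \emph{Strongly 1-bounded von Neumann algebras}, Geom. Funct. Anal. 17 (2007), 1180--1200.

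\bibitem{O} OpenAI, \emph{An isomorphism of the free group factors}, preprint, 2026, github.com/openai/math.

\bibitem{PP} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 57--106.

\bibitem{P1} S. Popa, \emph{Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. 165 (2006), 369--408.

\bibitem{P2} S. Popa, \emph{Tight decomposition of factors and the single generation problem}, arXiv:1910.14653.

\bibitem{S1} M. B. Stefan, \emph{An estimate of free entropy and applications}, arXiv:math/0402109.

\bibitem{S2} M. B. Stefan, \emph{Indecomposability of free group factors over nonprime subfactors and abelian subalgebras}, arXiv:math/0402108.

\bibitem{V} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, III: the absence of Cartan subalgebras}, Geom. Funct. Anal. 6 (1996), 172--199.

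\end{thebibliography}
\end{document}
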